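\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\begin{document}
\title{\bfseries Cover-free families beyond the Erd\H{o}s--Frankl--F\"uredi threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-3em}
\begin{abstract}
Let $f(n,r)$ be the largest size of a family of nonempty subsets of an $n$-set in which no member is covered by $r$ or fewer others. Hu and Zhang recently showed that $f(n,r)>n$ forces $n\ge(r+1)^2$. We strengthen their theorem by describing the growth of $f(n,r)$ from this point on. For every $r\ge1$ we have $f((r+1)^2,r)\le(r+1)(r+2)$, and only affine planes attain this bound. If $n=(c+o(1))r^2$, then $f(n,r)$ is $(c^2+o(1))r^2$ for $1\le c<8/5$, has order $r^2$ for $1\le c<4$, and has order $r^3$ for $4<c<8$. In particular, there is a second sharp threshold at $n=(4+o(1))r^2$.
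\end{abstract}

\section{Introduction}

Let $\F$ be a family of nonempty subsets of $[n]=\{1,\ldots,n\}$. We call $\F$ \emph{$r$-cover-free} if no $A\in\F$ lies in the union of $r$ or fewer members of $\F\setminus\{A\}$. Such families were introduced as superimposed codes by Kautz and Singleton~\cite{KS}. Write $f(n,r)$ for their maximum size and, for $\lambda\ge1$, put
\[
T(r,\lambda)=\min\{n:f(n,r)>\lambda n\},\qquad T(r)=T(r,1).
\]
The singletons give $f(n,r)\ge n$, so $T(r,\lambda)$ is the number of points needed to beat them by a factor $\lambda$.

Erd\H{o}s, Frankl and F\"uredi~\cite{EFF} observed that the lines of an affine plane of order $r+1$ are $r$-cover-free, and conjectured that $T(r)\ge(r+1)^2$. Bassalygo's bound $T(r)\ge\binom{r+2}2$ (see~\cite[Proposition~3.4]{EFF}) was raised to $\frac{15+\sqrt{33}}{24}r^2$ by Shangguan and Ge~\cite{SG} and to $r^2+r+2$ by Huang and Liu~\cite{HL}. Hu and Zhang~\cite{HZ} then settled the conjecture by combining a weighted covering inequality with a linear dependence of incidence vectors.

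Much less is known above this threshold. Suppose that $n=(c+o(1))r^2$. The Reed--Solomon construction of~\cite{KS} gives $(c^2+o(1))r^2$ members for $c>1$ and $\Omega(r^3)$ members for $c>4$. The general upper bounds of D'yachkov and Rykov~\cite{DR} and F\"uredi~\cite{Fu} leave a polynomial gap. For instance, F\"uredi's bound $f(n,r)\le r+\binom ns$, where $s=\lceil(n-r)/\binom{r+1}2\rceil$, has order $r^6$ for $c$ just above $1$ and order $r^{16}$ for $c$ just below $4$. To our knowledge, the order of magnitude of $f(n,r)$ had not been determined for any $c>1$.

We prove three results. The first contains the theorem of Hu and Zhang and bounds the size of a family at the threshold itself.

\begin{theorem}\label{thm:exact}
Let $r\ge1$ and $q=r+1$. If $\F$ is an $r$-cover-free family on $n\le q^2$ points and $|\F|>n$, then $n=q^2$ and $|\F|\le q^2+q$. Equality holds if and only if $\F$ is the set of lines of an affine plane of order $q$.
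\end{theorem}

\begin{theorem}\label{thm:asymp}
Fix $1\le c<8/5$. If $r\to\infty$ and $n=(c+o(1))r^2$, then $f(n,r)=(c^2+o(1))r^2$.
\end{theorem}

\begin{theorem}\label{thm:order}
For every integer $t\ge1$ and every $\eta>0$ there is a constant $C$ such that $f(n,r)\le Cr^{t+1}$ whenever $n\le(4t-\eta)r^2$.
\end{theorem}

Together with the Reed--Solomon construction, these bounds have the following consequences.

\begin{corollary}\label{cor:main}
Let $r\to\infty$.
\begin{enumerate}
\item[(i)] For fixed $1\le\lambda\le8/5$, we have $T(r,\lambda)=(\lambda+o(1))r^2$.
\item[(ii)] If $\lambda=\lambda(r)\to\infty$ and $\lambda\le r$, then $T(r,\lambda)=(4+o(1))r^2$.
\item[(iii)] If $n=(c+o(1))r^2$, then $f(n,r)=\Theta(r^2)$ for $1\le c<4$, and $f(n,r)=\Theta(r^3)$ for $4<c<8$.
\end{enumerate}
\end{corollary}

Thus the constant $4t$ is best possible for $t=1$. We do not claim this for $t\ge2$, or for the constant $8/5$.

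Theorem~\ref{thm:exact} comes from an analysis of equality in the argument of~\cite{HZ}. The other two theorems rest on a structure lemma. In a large cover-free family, almost every member carries a price function under which it costs about $r$, while its intersection with a typical other member costs at most about $1$. The family then resembles a code with large distance, and we can average as in the proofs of Johnson's bounds~\cite{Jo}, using the sums of reciprocal weights from~\cite{HZ}.

Section~\ref{sec:weighted} collects the covering inequalities that we need. Section~\ref{sec:structure} derives the structure lemma from linear programming duality and a theorem of Kahn~\cite{Ka}. Section~\ref{sec:main} proves the results stated above.

\section{Weighted covering inequalities}\label{sec:weighted}

Throughout, $x_+=\max\{x,0\}$. For a family $\HH$ with finite union $U\ne\emptyset$, let $\kappa(\HH)$ be the least number of members covering $U$. Let $\HH[W]$ consist of the members contained in $W$, and let $G(\HH)$ be the graph on $U$ formed by the members of size two. A \emph{down-set} is a family closed under taking subsets. It is \emph{critical} if $\kappa(\HH[U\setminus\{x\}])=\kappa(\HH)-1$ for all $x\in U$. We quote two known results.

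\begin{lemma}[Stehl\'ik~\cite{St}; see {\cite[Lemma~2.2]{HL}}]\label{lem:stehlik}
A critical down-set $\HH$ with union $U$ and connected graph $G(\HH)$ satisfies $|U|\ge2\kappa(\HH)-1$.
\end{lemma}

\begin{lemma}[Hu and Zhang {\cite[Lemma~2.2]{HZ}}]\label{lem:HZ}
Let $(\lambda_S)$ be a probability distribution on a family $\HH$ with union $U\ne\emptyset$, and suppose that $p_x=\sum_{S\ni x}\lambda_S$ is positive for all $x\in U$. Then $\kappa(\HH)^2\le\sum_{x\in U}1/p_x$.
\end{lemma}

Retracing the two cases of its proof gives the following supplement.

\begin{lemma}\label{lem:equality}
If equality holds in Lemma~\ref{lem:HZ}, then every member of $\HH$ has at most one point, and hence $|U|=\kappa(\HH)$.
\end{lemma}

\begin{proof}
Put $k=\kappa(\HH)$. After adding all subsets of members with weight zero, $\HH$ is a down-set. For $W\subseteq U$, the map $S\mapsto S\cap W$ carries the distribution to $\HH[W]$ and preserves $p_x$ for $x\in W$.

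\noindent\textbf{Case 1.} $G(\HH)$ is connected.

We show that $|U|=1$. Otherwise $k^2\ge|U|\ge2$. Lemma~\ref{lem:HZ} gives $\kappa(\HH[U\setminus\{x\}])<k$ for every $x$, so $\HH$ is critical and $|U|\ge2k-1$. The mean of $\sum_{x\in S}1/p_x$ is $|U|$, so this sum is at least $2k-1$ for some $S_0$ with $\lambda_{S_0}>0$. Since $k\ge2$, the set $W=U\setminus S_0$ is nonempty and $\lambda_{S_0}<1$. Condition on $S\ne S_0$ and apply Lemma~\ref{lem:HZ} on $W$. This yields the contradiction
\[
(k-1)^2\le\kappa(\HH[W])^2\le(1-\lambda_{S_0})\sum_{x\in W}\frac1{p_x}\le(1-\lambda_{S_0})(k-1)^2.
\]

\noindent\textbf{Case 2.} $G(\HH)$ has components $U_1,\ldots,U_s$ with $s\ge2$.

Each nonempty member lies in one component. Let $k_j=\kappa(\HH[U_j])$, and let $\rho_j>0$ be the probability that $\emptyset\ne S\subseteq U_j$. Then $\sum k_j=k$ and $\sum\rho_j\le1$. Lemma~\ref{lem:HZ} for the conditional distributions, followed by the Cauchy--Schwarz inequality, gives $\sum_x1/p_x\ge\sum_jk_j^2/\rho_j\ge k^2$. Hence equality holds on every component, and each component is a single point by Case~1.
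\end{proof}

We next allow the covering sets to have different prices. A \emph{priced set} is a finite set $W$, partitioned into nonempty parts called \emph{atoms}, together with a monotone subadditive function $u:2^W\to[0,\infty)$ such that
\[
u(\emptyset)=0,\qquad u(\alpha)\le1\ \text{ for every atom }\alpha,\qquad u(S)=\sum_{\alpha}u(S\cap\alpha)\ \text{ for all }S\subseteq W.
\]
We write $u(y)$ for $u(\{y\})$. For an atom $\alpha$, define $\sigma(\alpha)\ge0$ by
\[
\sigma(\alpha)^2=\inf\ \E[u(S)]\sum_{y\in\alpha}\frac1{\Pr(y\in S)},
\]
where the infimum is over random subsets $S$ of $\alpha$ that contain each point with positive probability. For a union $W'$ of atoms, put $\sigma(W')=\sum_{\alpha\subseteq W'}\sigma(\alpha)$.

\begin{lemma}\label{lem:sigma}
Every atom satisfies $u(\alpha)\le\sigma(\alpha)^2\le|\alpha|$. If $W'$ is a union of atoms and $S$ is a random set with $p_y=\Pr(y\in S)>0$ for all $y\in W'$, then
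\[
\sigma(W')^2\le\E[u(S\cap W')]\sum_{y\in W'}\frac1{p_y}.
\]
\end{lemma}

\begin{proof}
For a random $S\subseteq\alpha$, monotonicity gives $u(y)\Pr(y\in S)\le\E[u(S)]$. Since $u(\alpha)\le\sum_{y\in\alpha}u(y)$, the lower bound follows. For the upper bound take $S=\alpha$. The last assertion is the Cauchy--Schwarz inequality applied to the sum over atoms.
\end{proof}

The next two lemmas are used only for Theorem~\ref{thm:asymp}.

\begin{lemma}\label{lem:numeric}
Let $0<v\le1$, $\ell=\lceil1/(2v)\rceil$, $0<\tau\le\ell$ and $z\ge1$. Then
\[
3v\Bigl(1-\frac\tau\ell\Bigr)^{\ell}\le\frac1{3z\tau}+\Bigl(z-\frac85(1-v)\Bigr)_+.
\]
\end{lemma}

\begin{proof}
Denote the left side by $Q$, and put $z_0=\frac85(1-v)$. The assertion holds whenever
\begin{equation}\label{eq:linear}
Q+z_0\le z+\frac1{3z\tau}.
\end{equation}
If $v\ge1/2$, then $\ell=1$ and $Q-1/(3z\tau)\le3v-2\sqrt{v/z}$. Moreover,
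\[
z+2\sqrt{v/z}-3v\ge1+2\sqrt v-3v=(1-\sqrt v)(1+3\sqrt v)\ge z_0,
\]
so \eqref{eq:linear} holds. If $v<1/2$ and $\tau\le1/4$, then \eqref{eq:linear} follows from $Q+z_0\le2.3<4/\sqrt3\le2/\sqrt{3\tau}$. Assume from now on that $v<1/2$ and $\tau>1/4$.

Suppose that $v\le3/8$. The quantity $3z_0\tau Q=\frac{72}5v(1-v)\tau(1-\tau/\ell)^\ell$ is at most $\frac{72}5\cdot\frac3{16}\cdot\frac1e<1$ if $v<1/4$. If $v\ge1/4$, then $\ell=2$ and it is at most $\frac{72}5\cdot\frac{15}{64}\cdot\frac8{27}=1$. Also $Q\le\frac98e^{-1/4}<1\le z$. Therefore
\[
\frac1{3z\tau}+(z-z_0)_+\ge\frac{Qz_0}z+(z-z_0)_+\ge Q.
\]

Finally, let $3/8<v<1/2$. With $\ell=2$ fixed, \eqref{eq:linear} is affine in $v$, and we have just proved it at $v=3/8$, where $z_0=1$. At $v=1/2$ its left side is $\frac32(1-\tau/2)^2+\frac45$. For $1/4<\tau\le1/3$ this is less than $2\le2/\sqrt{3\tau}$. For $1/3\le\tau\le2$ the right side is at least $1+1/(3\tau)$, and with $s=\tau-1/2$ we have
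\[
\frac13+\frac\tau5-\frac32\tau\Bigl(1-\frac\tau2\Bigr)^2=\frac38(3-\tau)s^2-\frac{13}{160}s+\frac{11}{960}\ge\frac38s^2-\frac{13}{160}s+\frac{11}{960}>0.
\]
Dividing by $\tau$ gives \eqref{eq:linear}.
\end{proof}

\begin{lemma}\label{lem:demand}
Let $(W,u)$ be a priced set with $R=u(W)>0$, and put $z=\sigma(W)^2/R^2$. Then
\[
\sum_{y\in W}\Bigl(z-\frac85\bigl(1-u(y)\bigr)\Bigr)_+\ge R.
\]
\end{lemma}

\begin{proof}
Since $\sigma(\alpha)\ge\sqrt{u(\alpha)}\ge u(\alpha)$, we have $z\ge1$. Denote the summand by $h_y$ and put $b=2/(3\sqrt z)$, so that $b\sigma(W)=2R/3$. It suffices to prove, for each atom $\alpha$, that
\begin{equation}\label{eq:atom}
u(\alpha)\le b\sigma(\alpha)+\frac13\sum_{y\in\alpha}h_y.
\end{equation}
We may assume that $b\sigma(\alpha)<u(\alpha)\le1$. Take a random $S\subseteq\alpha$ with marginals $p_y>0$ for which $s=(\E[u(S)]\sum_y1/p_y)^{1/2}$ satisfies $bs<1$. Note that $s^2\ge u(\alpha)>0$. Put $j=bs/(2\E[u(S)])$ and $\tau_y=jp_y$. Then $\sum_y1/(9z\tau_y)=bs/2$.

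Represent each $S_0\subseteq\alpha$ by an interval of length $j\Pr(S=S_0)$. Place these intervals consecutively from $0$, in nonincreasing order of price. For each integer $i\ge1$, choose independently a uniform point of $[i-1,i)$ and select the set, if any, whose interval contains it. The expected total price of the selected sets is $j\E[u(S)]=bs/2<1/2$.

Suppose that $u(y)>0$, and let $\ell=\lceil1/(2u(y))\rceil$. The sets of price at least $u(y)$ occupy an initial segment of length less than $\ell$, and they include all sets containing $y$. By the AM--GM inequality, $y$ lies in no selected set with probability at most $(1-\tau_y/\ell)^\ell$. Cover each such remaining point by its singleton. Subadditivity and Lemma~\ref{lem:numeric} give
\[
u(\alpha)\le\frac{bs}2+\sum_{y\in\alpha}\Bigl(\frac1{9z\tau_y}+\frac{h_y}3\Bigr)=bs+\frac13\sum_{y\in\alpha}h_y.
\]
Letting $s$ tend to $\sigma(\alpha)$ proves \eqref{eq:atom}.
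\end{proof}

\section{A structure lemma}\label{sec:structure}

From now on, asymptotic notation refers to a sequence of instances with $r\to\infty$. In a hypergraph with nonnegative edge weights, the weight of a vertex, or of a pair of distinct vertices, is the total weight of the edges containing it. We use Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{lemma}[Kahn {\cite[Theorem~1.2]{Ka}}]\label{lem:kahn}
For every integer $L\ge1$ and every $\varepsilon>0$ there is $\theta>0$ with the following property. If all edges of a weighted hypergraph have size at most $L$, all vertices have weight at most $1$, and all pairs have weight less than $\theta$, then there is a matching whose size is at least $1-\varepsilon$ times the total edge weight.
\end{lemma}

The corresponding statement for covers is standard, and we include its short deduction.

\begin{lemma}\label{lem:cover}
Fix $L$. Consider a weighted hypergraph with $O(r)$ vertices, edges of size at most $L$, and total edge weight $\mu$. If every vertex has weight at least $1$ and the largest pair weight is $o(1)$, then at most $\mu+o(r)$ edges suffice to cover the vertices.
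\end{lemma}

\begin{proof}
By moving weight from edges to their subsets and discarding the empty edge, we may assume that every vertex has weight exactly $1$. Then $\mu=O(r)$. Add $\lceil\sum_e\mu_e(L-|e|)+\sqrt r\,\rceil$ new vertices, where $\mu_e$ is the weight of $e$. Spread each $\mu_e$ uniformly over the $L$-sets obtained by adding new vertices to $e$. There are now $L\mu+o(r)$ vertices, each of weight at most $1$, and all pair weights are $o(1)$. Lemma~\ref{lem:kahn} gives a matching with $\mu+o(r)$ edges that misses $o(r)$ vertices. Use the corresponding original edges, and one further edge for each original vertex missed.
\end{proof}

A point is \emph{private} if exactly one member of the family contains it.

\begin{lemma}\label{lem:structure}
Fix $0<\varepsilon<1/2$. Let $\F$ be an $r$-cover-free family on $n=O(r^2)$ points, with $m=\Omega(r^2)$ members and no private point. Along a subsequence, there are a constant $L$, a subfamily $\F'$ with $|\F'|\ge(1-\varepsilon)m$, and priced sets $(W_A,u_A)$ with $W_A\subseteq A$ for $A\in\F'$, such that:
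\begin{enumerate}
\item[(i)] $|W_A|=O(r)$ and $u_A(W_A)\ge(1-\varepsilon)r$;
\item[(ii)] every atom has at most $L$ points, and $|W_A\cap W_B|\le L$ for $A\ne B$;
\item[(iii)] only $O(n)$ distinct subsets of $[n]$ occur as atoms;
\item[(iv)] the numbers $E(A,B)=(u_A(W_A\cap W_B)-1)_+$ satisfy $\sum_{A\ne B}E(A,B)=o(m^2)$.
\end{enumerate}
The implied constants may depend on $\varepsilon$, but not on $A$.
\end{lemma}

\begin{proof}
For $S\subseteq A\in\F$, let $\kappa_A(S)$ be the least number of members of $\F\setminus\{A\}$ covering $S$. This function is subadditive, $\kappa_A(S)\le|S|$, and $\kappa_A(A)>r$. Put $\gamma=\varepsilon^2/24$, and choose constants $C$ and $L\in\mathbb N$ with $n\le\gamma Cr^2$ and $L\ge C/\gamma$. We start with $W_A=A$ and shrink these sets, keeping track of the \emph{loss} $\sum_A\kappa_A(A\setminus W_A)$ over the members not discarded.

\medskip
\noindent\textbf{Step 1.} Bounding sizes, intersections and degrees.

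We first remove large members, as in~\cite{DR,Fu}. While some $W_B$ has more than $Cr$ points, delete these points from every $W_A$ and discard $B$. This happens at most $\gamma r$ times. Next, for each remaining $A$, while $|W_A\cap B|>L$ for some $B\ne A$, delete the points of $B$ from $W_A$. This happens at most $Cr/L\le\gamma r$ times for each $A$.

Let $d_x$ and $d_{xy}$ count the members $A$ with $x\in W_A$ and with $x,y\in W_A$, respectively. For large $r$,
\[
\sum_xd_x^2=\sum_{A,B}|W_A\cap W_B|\le Lm^2+Crm\le2Lm^2.
\]
So the points with $d_x>2Lm/(\gamma r)$ have total degree at most $\gamma mr$. Delete them from every $W_A$. The loss is now at most $3\gamma mr$, and $d_x=O(m/r)$ for all $x$.

\medskip
\noindent\textbf{Step 2.} Choosing the atoms.

For $\delta>0$, let $G_\delta$ be the graph on $[n]$ joining distinct $x,y$ when $d_{xy}\ge\delta m/r$. We have $\sum_{y\ne x}d_{xy}(d_{xy}-1)\le Ld_x^2$ and $m/r\to\infty$. Hence $G_\delta$ has bounded maximum degree for every fixed $\delta$.

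Let $h(\delta)mr$ be the total number of components of the graphs $G_\delta[W_A]$. Then $0\le h(\delta)\le C$, and $h$ is nondecreasing. Pass to a subsequence on which $h(1/i)$ converges for every positive integer $i$. The limits are nonincreasing in $i$, so we can fix $\delta=1/i$ whose limit is within $\gamma/2$ of their infimum. If $\delta'=\delta'(r)$ tends to zero slowly enough, then $h(\delta)-h(\delta')\le\gamma$ for large $r$. Merging $s\ge2$ components lowers their number by at least $s/2$. Thus, in total, at most $2\gamma mr$ components of the graphs $G_\delta[W_A]$ fail to be components of $G_{\delta'}[W_A]$.

Call a subset of $W_A$ \emph{shared} if it lies in $W_B$ for some $B\ne A$. Shared sets have at most $L$ points. Therefore every point of an unshared component of $G_\delta[W_A]$ lies in an unshared connected subset of $W_A$ with at most $L+1$ points. The graph $G_\delta$ has only $O(n)$ connected sets with at most $L+1$ points, and each is an unshared subset of $W_A$ for at most one $A$. So the unshared components have total size $O(n)=o(mr)$.

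The atoms of $A$ are the shared components of $G_\delta[W_A]$ that are also components of $G_{\delta'}[W_A]$. Replace every $W_A$ by the union of its atoms. Then (ii) and (iii) hold, and each atom of $A$ lies in another member of $\F$. Each deleted shared component adds at most one to the loss, which is therefore at most $(5\gamma+o(1))mr\le6\gamma mr$.

Let $\F'$ consist of the remaining members with $\kappa_A(A\setminus W_A)\le\varepsilon r/2$. By Markov's inequality, $|\F'|\ge m-\gamma r-\varepsilon m/2\ge(1-\varepsilon)m$. Every $A\in\F'$ satisfies
\begin{equation}\label{eq:kappa}
\kappa_A(W_A)\ge(1-\varepsilon/2)r.
\end{equation}
Moreover, for two distinct atoms of $A$, at most $L^2\delta'm/r$ of the sets $W_B$ meet both.

\medskip
\noindent\textbf{Step 3.} Defining the prices.

Fix $A\in\F'$, and let $B$ range over $\F'\setminus\{A\}$. All estimates below are uniform in $A$. A \emph{piece} is a nonempty subset of an atom of $A$. The set $V$ of pieces has size $O(r)$. Let $e_B\subseteq V$ consist of the nonempty intersections of $W_B$ with the atoms of $A$, so that $|e_B|\le L$. Let $P\subseteq\mathbb R^V$ be the convex hull of the indicator vectors of the collections of pieces with union $W_A$. Put $K=1/\sqrt{\delta'}$ and
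\[
\Gamma=\min\Bigl\{\sum_B\mu_B+\sum_{S\in V}\bigl(\rho_S-\mu(S)\bigr)_+:\ \rho\in P,\ 0\le\mu_B\le\frac{Kr}m\Bigr\},
\quad\text{where }\mu(S)=\sum_{B:\,S\in e_B}\mu_B.
\]
Clearly $0\le\Gamma\le|V|$. Write $x_+=\max_{0\le g\le1}gx$ and apply the minimax theorem. We obtain $g\in[0,1]^V$ such that
\begin{equation}\label{eq:dual}
\Gamma=\min_{\rho\in P}\sum_Sg_S\rho_S-\frac{Kr}m\sum_B\Bigl(\sum_{S\in e_B}g_S-1\Bigr)_+.
\end{equation}
For $Y\subseteq W_A$, let $u_A(Y)$ be the least total $g$-weight of a collection of pieces covering $Y$. Then $(W_A,u_A)$ is a priced set. The minimum in \eqref{eq:dual} equals $u_A(W_A)$, and $u_A(W_A\cap W_B)\le\sum_{S\in e_B}g_S$. Hence
\[
u_A(W_A)\ge\Gamma,\qquad\sum_BE(A,B)\le\frac m{Kr}\,u_A(W_A)=O(m/K)=o(m).
\]
This proves (iv). By \eqref{eq:kappa}, property (i) will follow once we show that $\kappa_A(W_A)\le\Gamma+o(r)$.

\medskip
\noindent\textbf{Step 4.} Rounding.

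Let $(\mu,\rho)$ attain $\Gamma$. By Step~2, the members $B$ for which $W_B$ meets two given atoms of $A$ have total $\mu$-weight at most $\theta=L^2\sqrt{\delta'}=o(1)$. Choose $\xi\to0$ so slowly that $\theta\xi^{-2L-3}\to0$.

Since $\rho\in P$, there is a random collection of pieces with union $W_A$ that contains each $S$ with probability $\rho_S$. By sampling separately in each atom, we make its parts in different atoms independent. Put $\pi_S=\min\{\rho_S,\mu(S)\}$, and retain each chosen piece $S$ independently with probability $\pi_S/\rho_S$. The set $Z$ of retained pieces satisfies $\Pr(S\in Z)=\pi_S$. The expected number of chosen pieces not retained is $\sum_S(\rho_S-\mu(S))_+$.

Let $X_S=\ind_{\{S\in Z\}}/\pi_S$ if $\pi_S\ge\xi$, and let $X_S=1$ otherwise. Define
\[
\mu'_B=\mu_B\prod_{S\in e_B}X_S,\qquad Y_S=\sum_{B:\,S\in e_B}\mu_B\prod_{S'\in e_B\setminus\{S\}}X_{S'}.
\]
The pieces in $e_B$ lie in different atoms, so $\E\mu'_B=\mu_B$ and $\E Y_S=\mu(S)$. The terms of $Y_S$ indexed by $B$ and $B'$ are independent unless $W_B$ and $W_{B'}$ meet a common atom other than the one containing $S$. For fixed $B$, such members $B'$ have total weight at most $L\theta$. Thus $\operatorname{Var}Y_S\le L\theta\xi^{-2L}\mu(S)$.

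Call $S\in Z$ \emph{good} if $\pi_S\ge\xi$ and $Y_S\ge(1-\xi)\mu(S)$. By Chebyshev's inequality, the expected number of other pieces in $Z$ is at most $(\xi+L\theta\xi^{-2L-3})|V|=o(r)$.

Restrict the edges $e_B$ to the good pieces and give them the weights $\mu'_B/(1-\xi)$. A good piece $S$ then has weight $Y_S/((1-\xi)\pi_S)\ge1$, and every pair has weight at most $\theta\xi^{-L}/(1-\xi)=o(1)$. By Lemma~\ref{lem:cover}, the good pieces are covered by at most $\sum_B\mu'_B/(1-\xi)+o(r)$ members $B$, where the error term does not depend on the random outcome. Every other chosen piece lies in a single member of $\F\setminus\{A\}$. Taking expectations, we obtain
\[
\kappa_A(W_A)\le\frac1{1-\xi}\sum_B\mu_B+\sum_S\bigl(\rho_S-\mu(S)\bigr)_++o(r)=\Gamma+o(r).\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $Z$ be the space of vectors $z\in\mathbb R^{\F}$ with $\sum_Az_A\ind_A=0$, where $\ind_A$ is the incidence vector of $A$. Then $\dim Z\ge|\F|-n\ge1$.

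We first apply the argument of~\cite{HZ} to an arbitrary nonzero $z\in Z$. The families $\mathcal P=\{A:z_A>0\}$ and $\mathcal N=\{B:z_B<0\}$ are nonempty and have the same union $U$. Put $a=\sum_{A\in\mathcal P}z_A$ and $b=\sum_{B\in\mathcal N}|z_B|$. Replacing $z$ by $-z$ if necessary, assume that $a\ge b$. For $x\in U$, let $M_x=\sum_{A\in\mathcal P:\,x\in A}z_A$. For $A\in\mathcal P$, the family $\HH_A=\{A\cap B:B\in\mathcal N\}$ has union $A$ and covering number at least $q$. Choosing $B$ with probability $|z_B|/b$ gives the marginals $M_x/b$. By Lemma~\ref{lem:HZ},
\[
aq^2\le\sum_{A\in\mathcal P}z_A\kappa(\HH_A)^2\le\sum_{A\in\mathcal P}z_A\sum_{x\in A}\frac b{M_x}=b|U|\le an\le aq^2.
\]
Equality holds throughout. In particular $n=q^2$, $U=[n]$ and $a=b$, so the roles of $\mathcal P$ and $\mathcal N$ may also be exchanged. With Lemma~\ref{lem:equality}, this gives two facts about every nonzero $z\in Z$:
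\begin{enumerate}
\item[(a)] the members with $z_A\ne0$ have size $q$ and cover $[n]$;
\item[(b)] if $z_Az_B<0$, then $|A\cap B|\le1$.
\end{enumerate}

Call $A$ \emph{essential} if the functional $z\mapsto z_A$ is nonzero on $Z$. Call two essential members \emph{equivalent} if their functionals are positive multiples of each other. Two nonzero real functionals whose product is never negative are positive multiples of each other. So by (b), inequivalent essential members have at most one common point.

Fix $x\in[n]$, and let $A_1,\ldots,A_s$ represent the classes of essential members through $x$, each chosen to contain $x$. The sets $A_i\setminus\{x\}$ are disjoint and have size $q-1$, so $s\le q+1$. By (a), the map $z\mapsto(z_{A_1},\ldots,z_{A_s})$ is injective on $Z$. The equation $\sum_{A\ni x}z_A=0$ is a relation among these $s$ coordinates with positive coefficients. Hence $\dim Z\le s-1\le q$, and $|\F|\le q^2+q$.

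Suppose that equality holds. Then $s=q+1$ for every $x$, and the sets $A_i\setminus\{x\}$ partition $[n]\setminus\{x\}$ for every choice of representatives. Each $A_i$ is thus determined by the others, so no further essential member contains $x$. Consequently every pair of points lies in exactly one essential member. These members form an affine plane of order $q$, and its $q^2+q$ lines exhaust $\F$. Conversely, the lines of such a plane attain the bound.
\end{proof}

The next two proofs share some notation. Given the conclusion of Lemma~\ref{lem:structure}, write $\sigma_A$ for the function $\sigma$ of $(W_A,u_A)$. For a probability distribution $(w_A)$ on $\F'$, put $p_y=\sum_{B:\,y\in W_B}w_B$, and put $\Phi_A=\sum_{y\in W_A}1/p_y$ when $w_A>0$. Then $\sum_Aw_A\Phi_A\le n$, so by convexity
\begin{equation}\label{eq:average}
\sum_A\frac{w_A}{\Phi_A}\ge\frac1n.
\end{equation}
If $w_A>0$ and $W'$ is a union of atoms of $A$, then Lemma~\ref{lem:sigma} gives
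\begin{equation}\label{eq:price}
\frac{\sigma_A(W')^2}{\Phi_A}\le\sum_Bw_B\,u_A(W'\cap W_B).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
If the theorem fails, there is a sequence of $r$-cover-free families with $m$ members on $n\le(4t-\eta)r^2$ points such that $m/r^{t+1}\to\infty$. Since $m\le2^n$, we have $r\to\infty$. Repeatedly delete a private point together with its member. At most $n$ members are lost, so we may assume that no point is private. Apply Lemma~\ref{lem:structure} with $\varepsilon$ so small that $4t(1-2\varepsilon)^2>4t-\eta$.

Each $A\in\F'$ has at least $(1-\varepsilon)r$ atoms. Let $\mathcal T_A$ consist of its $\lfloor\varepsilon r\rfloor$ most expensive atoms, let $a_A$ be the least price among them, and let $W'_A$ be the union of the other atoms. Then $u_A(W'_A)\ge(1-2\varepsilon)r$ and $0<a_A\le1$. By Lemma~\ref{lem:sigma},
\begin{equation}\label{eq:cheap}
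\sigma_A(W'_A)\ge\sum_{\alpha\subseteq W'_A}\sqrt{u_A(\alpha)}\ge\frac{(1-2\varepsilon)r}{\sqrt{a_A}}.
\end{equation}

For a set $X$ of $t$ atoms, let $\mathcal G_X=\{A\in\F':X\subseteq\mathcal T_A\}$. By (iii), only $O(r^{2t})$ of these families are nonempty, while $\sum_X|\mathcal G_X|=\Theta(mr^t)$. Hence $\sum_X|\mathcal G_X|^2=\Omega(m^2)$. Distinct members have at most $L$ atoms in common, and $E(A,A)=O(r)$. So (iv) gives
\[
\sum_X\sum_{A,B\in\mathcal G_X}E(A,B)\le L^t\sum_{A\ne B}E(A,B)+O(mr^{t+1})=o(m^2).
\]
We can therefore choose $X$ with $\mathcal G_X\ne\emptyset$ such that the uniform distribution $w$ on $\mathcal G_X$ satisfies $\sum_{A,B}w_Aw_BE(A,B)=o(1)$.

For $A,B\in\mathcal G_X$, the set $W_A\cap W_B$ contains the $t$ atoms of $X$. Thus $u_A(W'_A\cap W_B)\le1-ta_A+E(A,B)$. By \eqref{eq:price} and \eqref{eq:cheap},
\[
\frac{(1-2\varepsilon)^2r^2}{\Phi_A}\le a_A(1-ta_A)+\sum_Bw_BE(A,B)\le\frac1{4t}+\sum_Bw_BE(A,B).
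\]
Averaging over $A$ and using \eqref{eq:average}, we get $n\ge(4t(1-2\varepsilon)^2-o(1))r^2$. This contradicts the choice of $\varepsilon$.
\end{proof}

For the lower bounds we recall the construction of~\cite{KS}. Let $q\ge tr+1$ be a prime and let $I\subseteq\mathbb F_q$ have size $tr+1$. The graphs over $I$ of the polynomials of degree at most $t$ are $q^{t+1}$ subsets of $I\times\mathbb F_q$. Each has $tr+1$ points and any two share at most $t$, so they are $r$-cover-free. Taking the largest prime $q\le n/(tr+1)$, we find by the prime number theorem that
\begin{equation}\label{eq:RS}
f(n,r)\ge\bigl((c/t)^{t+1}-o(1)\bigr)r^{t+1}\qquad\text{if }n=(c+o(1))r^2\text{ and }c>t^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
The lower bound follows from \eqref{eq:RS} if $c>1$, and from $f(n,r)\ge n$ if $c=1$. Suppose that the upper bound fails. Then, along a subsequence, there are $r$-cover-free families with
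\begin{equation}\label{eq:large}
m\ge(1+2\eta)n^2/r^2
\end{equation}
members, where $\eta>0$ is fixed and so small that $(1+\eta)c<8/5$. In particular $m-n=\Omega(r^2)$. Deleting a private point together with its member preserves $m-n$ and \eqref{eq:large}. We may thus assume that no point is private, that $m=\Omega(r^2)$, and that $n\le(c+o(1))r^2$. Theorems~\ref{thm:exact} and~\ref{thm:order} give $n>r^2$ and $m=O(r^2)$.

Apply Lemma~\ref{lem:structure} with $\varepsilon$ so small that $(1+\eta)c<\frac85(1-\varepsilon)^2$ and $(1-\varepsilon)^3(1+2\eta)>1+\eta$. Put $N=(1+\eta)n$ and $R_A=u_A(W_A)$, so that $N\le\frac85R_A^2$ for large $r$. For $x\in W_A$, define
\[
D_A(x)=\frac1{R_A}\Bigl(\sigma_A(W_A)^2-\frac85R_A^2\bigl(1-u_A(x)\bigr)\Bigr)_+,
\]
and let $D_A(x)=0$ for $x\notin W_A$. Since $\sigma_A(W_A)\le|W_A|$, we have $D_A(x)=O(r)$. Put $\Delta_x=\sum_{A\in\F'}D_A(x)$. Lemma~\ref{lem:demand} says that $\sum_xD_A(x)\ge R_A^2$, and hence
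\begin{equation}\label{eq:total}
\sum_x\Delta_x\ge(1-\varepsilon)^3mr^2.
\end{equation}

Call $x$ \emph{heavy} if $\Delta_x\ge N$. Fix a heavy point $x$ and take $w_A=D_A(x)/\Delta_x$. For $A$ with $w_A>0$, let $W'_A$ be $W_A$ without the atom containing $x$. If $B\ne A$ and $w_B>0$, then $x\in W_B$, so $u_A(W'_A\cap W_B)\le1-u_A(x)+E(A,B)$. Therefore \eqref{eq:price} gives
\[
\frac{\sigma_A(W'_A)^2}{\Phi_A}\le1-u_A(x)+w_AR_A+\sum_{B\ne A}w_BE(A,B).
\]
Since $N\le\frac85R_A^2$ and $N\le\Delta_x$,
\[
1-u_A(x)+w_AR_A\le\frac{\frac85R_A^2(1-u_A(x))+D_A(x)R_A}N=\frac{\sigma_A(W_A)^2}N.
\]
Also $\sigma_A(W'_A)\ge\sigma_A(W_A)-L$ and $\sigma_A(W_A)\ge R_A\ge r/2$. Divide by $\sigma_A(W_A)^2$ and average over $A$. By \eqref{eq:average},
\[
\frac{1-O(1/r)}n\le\frac1{(1+\eta)n}+\frac4{r^2}\sum_{A\ne B}w_Aw_BE(A,B).
\]
So the last sum is $\Omega(1)$, uniformly in the heavy point $x$. As $w_A=O(r/\Delta_x)$ and $\Delta_x\ge r^2$, it follows that
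\[
\sum_{A\ne B:\ x\in W_A\cap W_B}E(A,B)=\Omega(\Delta_x^2/r^2)=\Omega(\Delta_x).
\]
Sum this over the heavy points. By (ii), each pair $(A,B)$ is counted at most $L$ times. By (iv), the heavy points therefore contribute $o(m^2)=o(mr^2)$ to \eqref{eq:total}. The other points contribute at most $nN$. Thus
\[
\bigl((1-\varepsilon)^3-o(1)\bigr)mr^2\le(1+\eta)n^2,
\]
which contradicts \eqref{eq:large} and the choice of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:exact}, $T(r,\lambda)>r^2$ for all $\lambda\ge1$.

For (i), the bound \eqref{eq:RS} with $t=1$ and any $c>\lambda$ shows that $\limsup T(r,\lambda)/r^2\le\lambda$. If $T(r,\lambda)/r^2\to c<\lambda$ along a subsequence, then Theorem~\ref{thm:asymp} gives $f(n,r)/n\to c$ at $n=T(r,\lambda)$, which is impossible.

For (ii), the bound \eqref{eq:RS} with $t=2$ and any $c>4$ gives $f(n,r)>rn$ for large $r$, so $\limsup T(r,\lambda)/r^2\le4$. On the other hand, for each fixed $\eta>0$, Theorem~\ref{thm:order} with $t=1$ shows that $f(n,r)/n$ is bounded when $r^2<n\le(4-\eta)r^2$. Since $\lambda\to\infty$, we get $\liminf T(r,\lambda)/r^2\ge4$.

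In (iii), the upper bounds are the cases $t=1$ and $t=2$ of Theorem~\ref{thm:order}. The lower bounds follow from $f(n,r)\ge n$ and from \eqref{eq:RS} with $t=2$.
\end{proof}

\end{document}
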